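\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}

\title[A linear recursion for quasi-stationary distributions]{A Linear Recursion Approach to the Simulation of Quasi-Stationary Distributions on Finite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Markov chain on a finite space which, whenever it is absorbed, restarts from its weighted occupation measure. Bena\"im and Cloez proved that this measure converges almost surely to the quasi-stationary distribution, at an explicit rate. We give a short and self-contained proof of their theorem, with the same assumptions and the same rate. Along each trajectory, the occupation measure satisfies a perturbed linear recursion whose coefficients commute. We solve this recursion and read the rate off the spectrum of the Green matrix. The only probabilistic tools are the Azuma--Hoeffding inequality and the Borel--Cantelli lemma.
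\end{abstract}

\maketitle

{\footnotesize \textbf{AMS 2020 Mathematics Subject Classification:} 60J10, 65C20; secondary 60F15, 62L20.}

{\footnotesize \textbf{Keywords:} Quasi-stationary distributions - reinforced random walks - Green matrix - almost sure rates.}

\tableofcontents

\section{Introduction}

Let $P$ be a Markov transition matrix on a finite set $F=F^*\cup\{0\}$, where the state $0$ is absorbing and $F^*$ has $d\geq 2$ elements. Write $\hat P=(P_{i,j})_{i,j\in F^*}$ and $q(i)=P_{i,0}$. We suppose that $\hat P$ is irreducible, possibly periodic, and that $q$ is not identically zero on $F^*$. Measures on $F^*$ are row vectors, functions are column vectors, and $\Delta$ is the set of probability measures on $F^*$.

By the Perron--Frobenius theorem \cite[Chapter XIII]{G59}, the spectral radius $\lambda$ of $\hat P$ is an algebraically simple eigenvalue, and it has left and right eigenvectors with positive entries:
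$$
\nu\hat P=\lambda\nu,\qquad \hat P\varphi=\lambda\varphi,\qquad \nu\in\Delta,\qquad \nu\varphi=1 .
$$
The measure $\nu$ is the \emph{quasi-stationary distribution} (QSD). Since $\lambda=1-\nu q<1$, the \emph{Green matrix} $A=(I-\hat P)^{-1}$ is well defined.

To simulate $\nu$, one runs the chain and, at each absorption, draws a new position from the past of the trajectory. Precisely, given $X_0\in F^*$, $x_0\in\Delta$ and deterministic steps $\gamma_n\in(0,1)$, let
\begin{equation}\label{eq:algo}
\begin{aligned}
\p(X_{n+1}=j\mid\mathcal F_n)&=P_{X_n,j}+q(X_n)\,x_n(j),\qquad j\in F^*,\\
x_{n+1}&=(1-\gamma_n)x_n+\gamma_n\delta_{X_{n+1}},
\end{aligned}
\end{equation}
where $\mathcal F_n=\sigma(x_0,X_0,\dots,X_n)$.

This scheme is due to Aldous, Flannery and Palacios \cite{AFP}. They treated the unweighted occupation measure by embedding an urn in a branching process. Blanchet, Glynn and Zheng \cite{BGZ} studied that case by stochastic approximation. For general steps, convergence and its rate were obtained by Bena\"im and Cloez \cite{BC}. Their proof freezes $x_n=x$, introduces the invariant law $\pi(x)$ of the resulting chain, and compares $(x_n)$ with the flow of $\dot x=\pi(x)-x$. The comparison uses a Poisson equation depending on $x$ and the regularity of its solution. The conclusion then comes from the limit set and rate theorems for asymptotic pseudo-trajectories \cite{B99}. The method has since been carried to compact spaces \cite{BCP}, diffusions \cite{WRS,BCV} and reducible chains \cite{BBG}.

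Here we do not freeze $x_n$, and we do not average the absorption probability $q(X_n)$. A single use of the identity $(I-\hat P)A=I$ turns \eqref{eq:algo} into
$$
x_{n+1}=x_n+\gamma_n\,x_n\bigl(q(X_n)A-I\bigr)+\text{noise}.
$$
The random matrices $q(X_n)A-I$ commute. Hence $x_n$ is close to $x_me^{sA-tI}$, where $t=\sum_{m\leq k<n}\gamma_k$ and $s=\sum_{m\leq k<n}\gamma_kq(X_k)$. The number $s$ depends on the whole trajectory, but all we need is an upper bound on it, and this bound is forced by the fact that $x_n$ has mass one. The invariant laws $\pi(x)$, the Poisson equation, the nonlinear flow and the theory of pseudo-trajectories are therefore not needed.

Several ingredients come from earlier work. The semigroup $e^{sA}$ is used in \cite[Lemma 2.1]{BC} to study the limiting flow. It is also central in \cite{BCV}, where the Poisson equation is avoided, for the unweighted measure, by observing the process at its restart times. Splitting Markovian noise into a martingale and a telescoping sum is a classical device \cite{MP}. Exponential bounds and contraction on successive time blocks are standard as well; see \cite[Proposition 4.4 and Lemma 8.7]{B99}. For Fleming--Viot systems, Villemonais \cite{V09} obtains a linear equation by keeping track of the number of restarts, which is similar in spirit to our use of $s$. The contribution of this note is the pathwise linear recursion for $(x_n)$ and the direct proof that it gives.

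\medskip

\textbf{Outline:} the results are stated just below and proved in Section \ref{sect:proof}. A deterministic inequality is established in \ref{sect:det}, the recursion is derived and solved in \ref{sect:link}, and the two are combined in \ref{sect:end}.

\subsection{Main results}

We use the norm $\|x\|=\sum_i|x(i)|$ on row vectors and the induced norm $\|M\|=\sup_{\|x\|\leq1}\|xM\|$ on matrices. Throughout, as in \cite{BC}, the sequence $(\gamma_n)_{n\geq0}$ is non-increasing and
\begin{equation}\label{eq:gamma}
\sum_{n\geq0}\gamma_n=+\infty,\qquad \lim_{n\to\infty}\gamma_n\ln n=0 .
\end{equation}
Put
$$
\tau_n=\sum_{k=0}^{n-1}\gamma_k,\qquad l(\gamma)=\limsup_{n\to\infty}\frac{\ln\gamma_n}{\tau_n}\in[-\infty,0].
$$
In \cite{BC} the sum defining $\tau_n$ runs from $1$ to $n$. The two sums differ by less than $1$, which affects neither $l(\gamma)$ nor Theorem \ref{th:main}. Let $\lambda_2,\dots,\lambda_d$ be the eigenvalues of $\hat P$ other than $\lambda$, and
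\begin{equation}\label{eq:R}
R=1-(1-\lambda)\max_{i\geq2}\operatorname{Re}\frac1{1-\lambda_i}.
\end{equation}
For $i\geq2$ we have $|1-\lambda_i|\geq1-\operatorname{Re}\lambda_i>1-\lambda>0$, so that $0<R<1$.

\begin{theo}[Convergence to the QSD, {\cite[Theorem 1.2]{BC}}]\label{th:main}
Almost surely, $x_n\to\nu$. When $l(\gamma)<0$, one also has
$$
\limsup_{n\to\infty}\frac1{\tau_n}\ln\|x_n-\nu\|\leq\max\Bigl(-R,\frac{l(\gamma)}2\Bigr)\quad\text{a.s.}
$$
\end{theo}

Both assertions follow from one bound, which is what the argument produces. Set
$$
\eta_n=\sqrt{\gamma_n\ln(3+\tau_n)} .
$$
Note that $\eta_n\geq\gamma_n$, and that $\eta_n\to0$ by \eqref{eq:gamma}, because $\tau_n\leq n$.

\begin{theo}[Pathwise bound]\label{th:bound}
For every $\rho\in(0,R)$ there is an almost surely finite random variable $C$ such that
$$
\forall n\geq0,\qquad \|x_n-\nu\|\leq C\max_{0\leq k\leq n}e^{-\rho(\tau_n-\tau_k)}\eta_k .
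$$
\end{theo}

This bound also gives rates in cases where $l(\gamma)=0$.

\begin{coro}[Polynomial steps]\label{cor:poly}
Suppose that $\gamma_n=\kappa n^{-\alpha}$ for large $n$, with $\kappa>0$. Almost surely,
$$
\|x_n-\nu\|=
\begin{cases}
O\bigl(\sqrt{n^{-\alpha}\ln n}\,\bigr)&\text{if }0<\alpha<1,\\[2pt]
O\bigl(\sqrt{n^{-1}\ln\ln n}\,\bigr)&\text{if }\alpha=1\text{ and }\kappa R>1/2.
\end{cases}
$$
\end{coro}

These are the usual almost sure orders for stochastic algorithms; see \cite{Pe}. The central limit theorem and the particle system of \cite{BC} are separate results, which we do not discuss.

\section{Study of the linear recursion and proofs of the main results}\label{sect:proof}

Besides linear algebra and the Borel--Cantelli lemma, we use only the maximal form of the Azuma--Hoeffding inequality \cite{Az,Ho}. It states that if $D_1,\dots,D_N$ are real martingale increments with $|D_k|\leq b_k$ for some constants $b_k>0$, then for every $v>0$,
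\begin{equation}\label{eq:azuma}
\p\Bigl(\max_{n\leq N}\Bigl|\sum_{k=1}^nD_k\Bigr|\geq v\Bigr)\leq2\exp\Bigl(-\frac{v^2}{2\sum_{k=1}^Nb_k^2}\Bigr).
\end{equation}

\subsection{Analysis of the matrices $e^{sA-tI}$}\label{sect:det}

In the following lemma, no relation between $s$ and $t$ is assumed.

\begin{lem}[Contraction]\label{lem:det}
For every $c\in(0,R)$ there is a constant $C_0$ such that, for all $x,y\in\Delta$ and all $s,t\geq0$,
$$
\|y-\nu\|\leq C_0e^{-ct}\|x-\nu\|+C_0\bigl\|y-xe^{sA-tI}\bigr\| .
$$
\end{lem}

\begin{proof}
Let $w=xe^{sA-tI}$ and $a=(1-\lambda)^{-1}$. If $\|y-w\|>1$, any $C_0\geq2$ works. We may thus assume that $\|y-w\|\leq1$, so that $\|w\|\leq2$. Since $A\varphi=a\varphi$, we have $w\varphi=e^{as-t}x\varphi$, and hence
\begin{equation}\label{eq:mass}
e^{as-t}\leq C_1:=\frac{2\max\varphi}{\min\varphi}.
\end{equation}

The matrix $\Pi=I-\varphi\nu$ commutes with $A$ and projects row vectors onto $\{z:z\varphi=0\}$ along $\nu$. On this hyperplane the eigenvalues of $A$ are the $(1-\lambda_i)^{-1}$, $i\geq2$. By \eqref{eq:R}, their real parts are at most $(1-R)a<(1-c)a$. The Jordan form therefore gives a constant $C_2$ with $\|\Pi e^{sA}\|\leq C_2e^{(1-c)as}$ for all $s\geq0$. As $\nu\Pi=0$, we have $w\Pi=e^{-t}(x-\nu)\Pi e^{sA}$. Together with \eqref{eq:mass}, this yields
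$$
\|w\Pi\|\leq C_2\bigl(e^{as-t}\bigr)^{1-c}e^{-ct}\|x-\nu\|\leq C_1C_2\,e^{-ct}\|x-\nu\| .
$$
Finally, $y$ has mass one, so $y-\nu=y\Pi-(y\Pi\un)\nu$, where $\un$ is the constant function $1$. Thus
$$
\|y-\nu\|\leq2\|y\Pi\|\leq2\|w\Pi\|+2\|\Pi\|\,\|y-w\| .\qedhere
$$
\end{proof}

\subsection{Links between $(x_n)_{n\geq0}$ and $e^{sA-tI}$}\label{sect:link}

By \eqref{eq:algo}, the vectors
$$
\xi_k=\delta_{X_{k+1}}-\delta_{X_k}\hat P-q(X_k)x_k
$$
are martingale increments: $\xi_k$ is $\mathcal F_{k+1}$-measurable and $\E[\xi_k\mid\mathcal F_k]=0$. Each is a difference of two probability vectors, so its entries lie in $[-1,1]$. Rewrite this definition as
$$
\delta_{X_{k+1}}(I-\hat P)=q(X_k)x_k+\xi_k+(\delta_{X_k}-\delta_{X_{k+1}})\hat P .
$$
Multiplying on the right by $A$ and substituting for $\delta_{X_{k+1}}$ in \eqref{eq:algo}, we obtain
\begin{equation}\label{eq:linear}
x_{k+1}=x_k+\gamma_kx_kB_k+\gamma_k\zeta_k,
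\end{equation}
where
$$
B_k=q(X_k)A-I,\qquad \zeta_k=\xi_kA+(\delta_{X_k}-\delta_{X_{k+1}})\hat PA .
$$

We solve \eqref{eq:linear} on blocks. Given $T\geq1$, let $n_0=0$ and let $n_{j+1}$ be the first $n$ with $\tau_n\geq\tau_{n_j}+T$. These integers are deterministic, and
$$
T\leq\tau_{n_{j+1}}-\tau_{n_j}\leq T+1,\qquad \tau_{n_j}\geq j .
$$
In the next lemma and its proof, the constants in $O(\cdot)$ are almost surely finite. They may depend on $T$ and on the trajectory, but not on the indices $j,k,n$.

\begin{lem}[Solution on a block]\label{lem:block}
Almost surely, for all $j\geq0$ and $m=n_j\leq n\leq n_{j+1}$,
$$
x_n=x_me^{sA-tI}+O(\eta_m),\qquad\text{where }\ s=\sum_{k=m}^{n-1}\gamma_kq(X_k),\quad t=\tau_n-\tau_m .
$$
\end{lem}

\begin{proof}
We first show that $S_n=\sum_{k=m}^{n-1}\gamma_k\zeta_k$ is $O(\eta_m)$. On the block, $\sum\gamma_k^2\leq(T+1)\gamma_m$. Applying \eqref{eq:azuma} to the coordinate $i\in F^*$ gives
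$$
\p\Bigl(\max_{m\leq n\leq n_{j+1}}\Bigl|\sum_{k=m}^{n-1}\gamma_k\xi_k(i)\Bigr|\geq2\sqrt{T+1}\,\eta_m\Bigr)\leq\frac2{(3+\tau_m)^2}\leq\frac2{(3+j)^2}.
$$
By the Borel--Cantelli lemma, $\sum_{k=m}^{n-1}\gamma_k\xi_k=O(\eta_m)$; the finitely many exceptional blocks only change the constant. Since $(\gamma_k)$ is non-increasing, summation by parts gives
$$
\Bigl\|\sum_{k=m}^{n-1}\gamma_k(\delta_{X_k}-\delta_{X_{k+1}})\Bigr\|\leq2\gamma_m\leq2\eta_m .
$$
Hence $S_n=O(\eta_m)$.

Now let $y_k=x_k-S_k$ on the block, so that $y_m=x_m$ and $y_k=O(1)$. By \eqref{eq:linear},
$$
y_{k+1}=y_k(I+\gamma_kB_k)+\gamma_kS_kB_k=y_ke^{\gamma_kB_k}+r_k,\qquad r_k=O(\gamma_k\eta_m),
$$
because $\|B_k\|\leq\|A\|+1$, $e^{\gamma_kB_k}=I+\gamma_kB_k+O(\gamma_k^2)$ and $\gamma_k\leq\eta_m$. The matrices $B_k$ commute and $\sum_{k=m}^{n-1}\gamma_kB_k=sA-tI$. Iterating, we find
$$
y_n=x_me^{sA-tI}+\sum_{k=m}^{n-1}r_k\exp\Bigl(\sum_{i=k+1}^{n-1}\gamma_iB_i\Bigr).
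$$
The exponentials in the sum have norm at most $e^{(T+1)(\|A\|+1)}$, and $\sum_{k=m}^{n-1}\gamma_k\leq T+1$. The sum is therefore $O(\eta_m)$, and so is $x_n-y_n=S_n$.
\end{proof}

\subsection{Proof of the main results}\label{sect:end}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Pick $c\in(\rho,R)$, take $C_0$ from Lemma \ref{lem:det}, and choose $T\geq1$ such that $C_0e^{-(c-\rho)T}\leq1/2$. Set
$$
u_n=e^{\rho\tau_n}\|x_n-\nu\|,\qquad M_n=\max_{0\leq k\leq n}e^{\rho\tau_k}\eta_k .
$$
Apply Lemma \ref{lem:det} with $x=x_m$, $y=x_n$ and the numbers $s,t$ of Lemma \ref{lem:block}, then multiply by $e^{\rho\tau_n}\leq e^{\rho(T+1)}e^{\rho\tau_m}$. We get an almost surely finite $K$ such that, for all $j\geq0$ and $m=n_j\leq n\leq n_{j+1}$,
\begin{equation}\label{eq:u}
u_n\leq C_0e^{-(c-\rho)(\tau_n-\tau_m)}u_m+KM_m .
\end{equation}
In particular, $u_{n_{j+1}}\leq\frac12u_{n_j}+KM_{n_j}$. Enlarge $K$ so that $u_0\leq2KM_0$. Since $(M_n)$ is non-decreasing, induction gives $u_{n_j}\leq2KM_{n_j}$ for all $j$. Using \eqref{eq:u} once more, $u_n\leq(2C_0+1)KM_n$ for all $n$, which is the claim.
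\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Use Theorem \ref{th:bound} with $\rho=R/2$. Since $\tau_n\to\infty$, we get, for every $N$,
$$
\limsup_{n\to\infty}\|x_n-\nu\|\leq C\sup_{k\geq N}\eta_k .
$$
As $\eta_k\to0$, it follows that $x_n\to\nu$ almost surely.

Suppose now that $l(\gamma)<0$, and let $0<\rho<\rho'<\min(R,-l(\gamma)/2)$. For large $k$ we have $\gamma_k\leq e^{-2\rho'\tau_k}$, so the sequence $(e^{\rho\tau_k}\eta_k)$ is bounded. Theorem \ref{th:bound} then gives $\|x_n-\nu\|=O(e^{-\rho\tau_n})$ almost surely. It remains to let $\rho$ increase to $\min(R,-l(\gamma)/2)$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
In both cases one can choose $\rho\in(0,R)$ such that $2\rho\gamma_n\geq\alpha/n$ for large $n$. Since $\gamma_{n+1}/\gamma_n\geq e^{-\alpha/n}$ for large $n$, the sequence $(e^{\rho\tau_n}\eta_n)$ is eventually non-decreasing. Theorem \ref{th:bound} then gives $\|x_n-\nu\|=O(\eta_n)$. We conclude using $\tau_n\leq n$ when $\alpha<1$, and $\tau_n=O(\ln n)$ when $\alpha=1$.
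\end{proof}

\end{document}
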